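\documentclass[a4paper,11pt]{scrartcl}
\addtokomafont{disposition}{\rmfamily}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathsf A}
\newcommand{\Ob}{\mathsf O}
\newcommand{\As}{\mathsf A_{\mathrm{sel}}}
\newcommand{\Ae}{\mathsf A_{\mathrm{exh}}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Exact Conditions for the Mutual Exclusivity of Selective and Exhaustive Forecast Evaluation}
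\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
A forecast for a set-valued functional is selective if it names one point of the set, and exhaustive if it names the whole set. Fissler, Frongillo, Hlavinov\'a and Rudloff proved that a functional with their proper-subset property is not elicitable in both senses, provided that all expected scores are finite. They left the corresponding question for identifiability open.
We settle this question for every action domain: exclusivity holds if and only if the domain contains no infinite sunflower together with its kernel, and on convex classes of distributions only sunflowers of continuum size matter. Thus it holds for intervals, but fails for finite sets and for planar convex sets.
We also remove the finiteness assumption. We determine exactly which pairs of distributions force exclusivity when infinite scores are allowed. For a class of functionals which includes those with countably many point forecasts and the minimisers of convex losses on the real line, exclusivity has just one kind of exception: every non-minimal value must be certified by an almost sure event.
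In two dimensions, no criterion in terms of values, supports and topology exists.
\end{abstract}

\section{Introduction}

Anyone who acts on a forecast needs some way of judging it once the outcome is known. Competing forecasts are ranked by a scoring function, whose expectation should be smallest at the correct forecast. A single forecast is validated by an identification function, whose expectation should vanish exactly at the correct forecast. A functional of the outcome distribution is called elicitable or identifiable if the respective tool exists.

Many functionals are set-valued. Quantiles and modes need not be unique, and collections of prediction intervals or quantiles of random sets are sets by their nature. \citet{FFHR} distinguish \emph{selective} forecasts, which name any one point of the set $T(F)$, from \emph{exhaustive} forecasts, which name $T(F)$ itself. Their main result (Theorem 3.7 there) concerns functionals on a class $\M$ of distributions with the \emph{proper-subset property}: there are $F,G\in\M$ with $\emptyset\ne T(G)\subsetneq T(F)$ such that $(1-\lambda)F+\lambda G\in\M$ for arbitrarily small $\lambda>0$. It states that such a functional is not both selectively and exhaustively elicitable by scores with finite expectations.

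This theorem has two limitations, both pointed out by its authors. First, it says nothing about selective identifiability. Whether the two types of identifiability exclude each other is left open in their Remark 3.9. Second, it fails if scores may be infinite, as the logarithmic score may be. The $0$- and $1$-quantiles are counterexamples (their Remark 4.14). The theorem therefore does not decide whether infinite penalties can elicit, say, the entire set of minimisers of the Huber loss.

In this paper we address both points. Theorem~\ref{thm:main} extends mutual exclusivity to identification functions and to infinite scores, and Theorems~\ref{thm:domains} and~\ref{thm:pairs} show that its conditions are exact in the following sense.
For identifiability, the deciding object is a \emph{sunflower}, a family of sets any two of which have the same non-empty intersection, called the kernel. Exclusivity holds for all functionals with values in a given action domain if and only if that domain contains no infinite sunflower together with its kernel. The open question thus has a negative answer in general, and a positive one for intervals. On convex classes, the answer is also positive for open sets and for regular closed sets.
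For infinite scores, a pair $F,G$ as above forces exclusivity for all functionals if and only if $G$ has a bounded density with respect to $F$.

We then ask which individual functionals escape exclusivity by means of infinite scores (Section~\ref{sec:extended}). Theorem~\ref{thm:tame} answers this for the functionals that we call tame, on the usual classes of distributions. Tame functionals include all those with countably many selective forecasts and all minimisers of convex losses on $\R$. The criterion is that each non-minimal value $B$ has an event $D$ such that $B\subseteq T(F)$ is equivalent to $F(D)=1$. We do not classify the remaining functionals. However, Theorem~\ref{thm:plane} shows that no criterion of this kind can do so: two functionals with values in the plane can differ only by a support-preserving homeomorphism of the simplex, and yet have different answers.

Section~\ref{sec:literature} discusses related work. Two longer constructions are given in the Appendix.

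\section{Selective and exhaustive evaluation}\label{sec:setting}

Let $\M$ be a class of probability measures on a measurable space $(\Ob,\mathcal O)$, let $\As$ be a set, and let $\Ae\subseteq 2^{\As}$. We consider functionals $T\colon\M\to\Ae$ with $T(F)\neq\emptyset$ for all $F$, and call the sets $T(F)$ the \emph{values} of $T$. When $F,G\in\M$ are given, we write
\[
F_\lambda=(1-\lambda)F+\lambda G,\qquad \lambda\in[0,1].
\]
We write $G\lesssim F$ if there is a constant $c$ with $G(E)\le cF(E)$ for all $E\in\mathcal O$. The cardinality of $\R$ is denoted by $\mathfrak c$, and $\infty\cdot0=0$.

An \emph{extended score} on an action domain $\A$ is a map $S\colon\A\times\Ob\to(-\infty,\infty]$ such that each $S(x,\cdot)$ is measurable and its negative part is integrable under every $F\in\M$. We set $\bar S(x,F)=\int S(x,y)\,\mathrm dF(y)$ and call $S$ \emph{finite} if $\bar S$ is finite on $\A\times\M$. We shall often use that $\bar S(x,\cdot)$ is affine and that
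\begin{equation}\label{eq:dom}
\bar S(x,F)<\infty\ \text{ and }\ G\lesssim F\quad\Longrightarrow\quad \bar S(x,G)<\infty .
\end{equation}
An \emph{identification function} is a map $V\colon\A\times\Ob\to\R^I$, for an arbitrary index set $I$, whose coordinates are integrable in $y$ under every $F\in\M$. Its coordinatewise expectation is $\bar V(x,F)$. We impose no measurability in the forecast.

\begin{defn}
\begin{enumerate}[(i)]
\item An extended score $S$ on $\As$ \emph{elicits $T$ selectively} if, for all $F\in\M$, the function $\bar S(\cdot,F)$ has a finite minimum and its set of minimisers is $T(F)$.
\item An extended score $R$ on $\Ae$ \emph{elicits $T$ exhaustively} if, for all $F\in\M$, the function $\bar R(\cdot,F)$ has a finite minimum and its only minimiser is $T(F)$.
\item $T$ is selectively (exhaustively) \emph{$\infty$-elicitable} if some extended score elicits it in that sense. It is selectively (exhaustively) \emph{elicitable} if some finite score does.
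\item $T$ is \emph{selectively identifiable} if some identification function on $\As$ satisfies $\bar V(x,F)=0\Leftrightarrow x\in T(F)$. It is \emph{exhaustively identifiable} if some identification function on $\Ae$ satisfies $\bar V(B,F)=0\Leftrightarrow B=T(F)$.
\end{enumerate}
\end{defn}

Without the prefix $\infty$, these are the notions of \citet{FFHR}.

\section{Structural results}\label{sec:structure}

We first describe the values of a functional along a line of mixtures (Section~\ref{subsec:sunflowers}). We then prove the exclusivity theorem (Section~\ref{subsec:exclusivity}) and its converses (Section~\ref{subsec:sharp}).

\subsection{Overlapping values and sunflowers}\label{subsec:sunflowers}

\begin{defn}
An ordered pair $(F,G)$ in $\M$ is \emph{mixable} if $F_\lambda\in\M$ for arbitrarily small $\lambda>0$. It is \emph{overlapping} for $T$ if it is mixable and
\[
\emptyset\ne T(F)\cap T(G)\ne T(F).
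\]
\end{defn}

The proper-subset property asks for an overlapping pair with $T(G)\subsetneq T(F)$.

\begin{defn}
A \emph{sunflower with kernel} $K\ne\emptyset$ is a family of supersets of $K$ in which any two distinct members have intersection $K$. It is \emph{rooted} if $K$ is one of its members.
\end{defn}

Part (i) of the next lemma is the CxLS* property of \citet[Proposition 3.3]{FFHR}, whose proof carries over to extended scores. Part (ii) replaces it for identification functions.

\begin{lem}\label{lem:line}
Let $F,G\in\M$ with $K=T(F)\cap T(G)\ne\emptyset$, and let $\Lambda=\{\lambda\in(0,1)\,|\,F_\lambda\in\M\}$.
\begin{enumerate}[(i)]
\item If $T$ is selectively $\infty$-elicitable, then $T(F_\lambda)=K$ for all $\lambda\in\Lambda$.
\item If $T$ is selectively identifiable, then $T(F_\lambda)\cap T(F_{\lambda'})=K$ for all distinct $\lambda,\lambda'\in\Lambda\cup\{0,1\}$.
\end{enumerate}
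\end{lem}

\begin{proof}
(i) Fix $t\in K$. For $x\in\As$, the differences $\bar S(x,F)-\bar S(t,F)$ and $\bar S(x,G)-\bar S(t,G)$ lie in $[0,\infty]$, and both vanish exactly when $x\in K$. Hence $\bar S(x,F_\lambda)\ge\bar S(t,F_\lambda)$, with equality exactly when $x\in K$.

(ii) The map $\lambda\mapsto\bar V(x,F_\lambda)$ is affine. It therefore vanishes at two given distinct points if and only if it vanishes at $0$ and $1$.
\end{proof}

The exhaustive side rests on a known limit argument; compare \citet[Theorem 3.3]{BS} and \citet[Theorem 3.5 and Remark 3.9]{FFHR}. We record which expectation has to be finite.

\begin{lem}\label{lem:limit}
Let $F,G\in\M$, and suppose that $F_{\lambda_n}\in\M$ and $T(F_{\lambda_n})=K$ along a sequence in $(0,1)$ decreasing strictly to $0$. Then $T(F)=K$ in each of the following cases:
\begin{enumerate}[(i)]
\item $T$ is exhaustively identifiable;
\item $T$ is elicited exhaustively by an extended score $R$ with $\bar R(T(F),G)<\infty$.
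\end{enumerate}
\end{lem}

\begin{proof}
In case (i), the affine map $\lambda\mapsto\bar V(K,F_\lambda)$ has two zeros, so it vanishes at $0$. In case (ii), the reports $K$ and $T(F)$ both have finite expected score under $F$ and under $G$; for $K$ this follows from \eqref{eq:dom}. Passing to the limit in $\bar R(K,F_{\lambda_n})\le\bar R(T(F),F_{\lambda_n})$ shows that $K$ minimises $\bar R(\cdot,F)$.
\end{proof}

\subsection{Mutual exclusivity}\label{subsec:exclusivity}

\begin{thm}[Mutual exclusivity]\label{thm:main}
Let $(F,G)$ be an overlapping pair for $T\colon\M\to\Ae$, and let $K=T(F)\cap T(G)$. Assume one of the following:
\begin{enumerate}[(a)]
\item $T$ is selectively $\infty$-elicitable;
\item $T$ is selectively identifiable, and $\Ae$ contains no infinite sunflower with kernel $K$;
\item $T$ is selectively identifiable, $\M$ is convex, and $\Ae$ contains no sunflower of cardinality $\mathfrak c$ with kernel $K$.
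\end{enumerate}
Then $T$ is neither exhaustively identifiable nor exhaustively elicitable. If $G\lesssim F$, then $T$ is not exhaustively $\infty$-elicitable either.
\end{thm}

\begin{proof}
With $\Lambda$ as in Lemma~\ref{lem:line}, let $N=\{\lambda\in\Lambda\,|\,T(F_\lambda)\ne K\}$. Under (a), $N$ is empty. Under (b) or (c), Lemma~\ref{lem:line}(ii) shows that the sets $T(F_\lambda)$, $\lambda\in N$, are distinct and form a sunflower with kernel $K$. So $N$ is finite under (b). Under (c), $N$ has cardinality less than $\mathfrak c$, while $\Lambda=(0,1)$.

In each case $\Lambda\setminus N$ accumulates at $0$. Since $K\ne T(F)$, neither condition of Lemma~\ref{lem:limit} can hold. It remains to note that $\bar R(T(F),G)<\infty$ is automatic if $R$ is finite, and also, by \eqref{eq:dom}, if $G\lesssim F$.
\end{proof}

Case (a), restricted to finite scores, is equivalent to the theorem of \citet{FFHR}. On convex classes, we obtain that the functionals admitting both types of evaluation are just relabelled point-valued ones.

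\begin{cor}\label{cor:disjoint}
Let $\M$ be convex. Then $T$ is elicitable in both senses if and only if it is elicitable in one sense and its distinct values are disjoint. If $\Ae$ contains no sunflower of cardinality $\mathfrak c$, the same holds with `identifiable' in place of `elicitable'.
\end{cor}

\begin{proof}
Two distinct values which intersect give an overlapping pair, in one order or the other. This proves necessity. Conversely, suppose that distinct values are disjoint. Given a selective score or identification function, evaluate each value $B$ as one fixed point of $B$. Given an exhaustive one, evaluate each point as the value which contains it. To a report which is never correct, assign the score of some value plus $1$, or a non-zero constant in the case of identification.
\end{proof}

\begin{exmp}\label{ex:domains}
\begin{enumerate}[(i)]
\item For the $\alpha$-quantile, $0<\alpha<1$, the pair $F=\alpha\delta_0+(1-\alpha)\delta_1$, $G=\delta_0$ is overlapping on the finitely supported distributions, and $G\lesssim F$. Hence the quantile is not exhaustively $\infty$-elicitable there. Two atoms of equal mass give the same conclusion for the mode and the geometric median.
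\item A sunflower of intervals in $\R$ has at most three members. Indeed, if it has two members, its kernel $K$ is an interval. Two members which contain points above $K$ would share such a point, and likewise below $K$. So the sunflower condition in (b) holds for all interval-valued functionals.
\item In a second countable space, every sunflower of open sets is countable, and so is every sunflower of regular closed sets, that is, closures of open sets. Indeed, suppose that it has at least two members. Each member $B\ne K$ contains a basic open set which is not contained in $K$; in the second case, use that $K$ is closed. No such basic set lies in two members. So the sunflower condition in (c) holds for these domains. They include the regular closed Vorob'ev quantiles of \citet[Theorem 5.5(iii)]{FFHR}.
\item The sets $\{0,u\}$, $u\in\R$, form a rooted sunflower of cardinality $\mathfrak c$. So do the radii of a closed disc together with its centre. The sunflower conditions can thus fail for finite subsets of $\R$ and for compact convex subsets of $\R^2$.
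\end{enumerate}
\end{exmp}

\subsection{Necessity of the conditions}\label{subsec:sharp}

The following theorem answers the question in Remark 3.9 of \citet{FFHR} for every action domain.

\begin{thm}[Identifiability]\label{thm:domains}
Let $\Ae\subseteq2^{\As}$. The following are equivalent.
\begin{enumerate}[(i)]
\item On some class $\M$, some $T\colon\M\to\Ae$ with the proper-subset property is selectively and exhaustively identifiable.
\item On some class $\M$, some $T\colon\M\to\Ae$ with the proper-subset property is selectively identifiable and exhaustively elicitable.
\item $\Ae$ contains an infinite rooted sunflower.
\end{enumerate}
If $\M$ is instead a prescribed convex class with at least two elements, the equivalence holds with `infinite' replaced by `of cardinality $\mathfrak c$'. In both versions, the identification functions can be chosen real-valued.
\end{thm}

\begin{proof}
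If (i) or (ii) holds, Theorem~\ref{thm:main} yields a sunflower of the required size with kernel $T(G)\in\Ae$. Adding the kernel makes it rooted.

For the converse in the first version, let $J=\{0,1,\frac12,\frac13,\dots\}$ and let $\M$ consist of the Bernoulli distributions with parameter in $J$. Put $F=\delta_0$, $G=\delta_1$ and $E=\{1\}$. In the second version, let $J=[0,1]$, and choose $F,G\in\M$ and $E\in\mathcal O$ with $F(E)\ne G(E)$. In either case $(F,G)$ is mixable.

Choose distinct members $B_u$, $u\in J$, of the rooted sunflower such that $B_{G(E)}$ is its kernel $K$. Define $T(P)=B_{P(E)}$, so that $T(G)\subsetneq T(F)$. The sets $B_u\setminus K$ are disjoint, and
\[
V(x,y)=\begin{cases}0,&x\in K,\\ u-\one_E(y),&x\in B_u\setminus K,\ u\in J,\\ 1,&\text{otherwise,}\end{cases}
\]
identifies $T$ selectively. For the exhaustive report $B_u$, use the identification function $u-\one_E(y)$ and the score $(u-\one_E(y))^2$. For all other reports, set both equal to $2$. This gives (i) and (ii).
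\end{proof}

The failure of exclusivity also occurs for a classical functional.

\begin{exmp}[Fixed points of a generating function]
Let $\M$ be the convex class of distributions on $\N_0$, other than $\delta_1$, with finite mean at least $1$. Let $T(F)$ be the set of fixed points in $[0,1]$ of the probability generating function of $F$. Then $s^y-s$ identifies $T$ selectively. Write
\[
s^y-s=(s-1)\,v(s,y),\qquad v(s,y)=\sum_{j=0}^{y-1}s^j-1 .
\]
Every $F\in\M$ charges $\{2,3,\dots\}$, so $\bar v(\cdot,F)$ is continuous and strictly increasing on $[0,1]$. Moreover, $\bar v(0,F)\le0\le\bar v(1,F)$. Its unique zero $e(F)$ is the extinction probability of the branching process with offspring law $F$, and $T(F)=\{e(F),1\}$. Hence $V(\{s,1\},y)=v(s,y)$ identifies $T$ exhaustively. The proper-subset property holds, since $T(F)=\{1\}$ if the mean is $1$, and $T(F)$ has two points otherwise.
\end{exmp}

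Next we show that neither the mixture condition of \citet{FFHR} nor the condition $G\lesssim F$ can be weakened, on any class and for any pair.

\begin{thm}[Pairs of distributions]\label{thm:pairs}
Let $\mathcal O$ be countably generated, let $\M$ be arbitrary, and let $F,G\in\M$ be distinct.
\begin{enumerate}[(i)]
\item There is a functional on $\M$ with $T(G)\subsetneq T(F)$ which is elicitable in both senses if and only if $(F,G)$ is not mixable.
\item There is a functional on $\M$ with $T(G)\subsetneq T(F)$ which is $\infty$-elicitable in both senses if and only if $(F,G)$ is not mixable or $G\not\lesssim F$. In that case, its selective score can be chosen finite.
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix~\ref{app:proofs}.
\end{proof}

\section{Exhaustive elicitation with infinite scores}\label{sec:extended}

Theorem~\ref{thm:pairs} determines what can be inferred from a single pair of distributions. A given functional may face further obstructions, and we now identify them. In Sections~\ref{subsec:tame} and~\ref{subsec:class}, $\M$ is convex and $T$ is elicited selectively by a finite score $S$. By Lemma~\ref{lem:line}(i), a non-empty intersection of two values is then again a value.

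\subsection{Tame functionals}\label{subsec:tame}

\begin{defn}\label{defn:tame}
A value $B$ of $T$ is
\begin{enumerate}[(i)]
\item \emph{minimal} if no value is a proper subset of $B$;
\item \emph{certified} by an event $D\in\mathcal O$ if, for all $P\in\M$,
\[
B\subseteq T(P)\quad\Longleftrightarrow\quad P(D)=1;
\]
\item \emph{universal} if for every $G\in\M$ there is a $Q\in\M$ with $G\lesssim Q$ and $T(Q)=B$.
\end{enumerate}
$T$ is \emph{tame} if there are no $F,G\in\M$ such that $\{T(F_\lambda)\,|\,\lambda\in[0,1]\}$ contains uncountably many pairwise disjoint values which are not universal.
\end{defn}

By \eqref{eq:dom}, a score which elicits $T$ exhaustively gives a universal value a finite expected score under every distribution in $\M$. Tameness thus limits the supply of reports which can carry infinite penalties.

\begin{lem}\label{lem:tame}
Each of the following conditions implies that $T$ is tame.
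\begin{enumerate}[(i)]
\item $\As$ is countable or, more generally, it is a separable topological space in which every value has an interior point.
\item $\As\subseteq\R$, and $\bigcup_{\lambda\in[0,1]}T(F_\lambda)$ is an interval for all $F,G\in\M$.
\item $\As\subseteq\R$ is an interval, and $\bar S(\cdot,F)$ is convex for all $F\in\M$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every family of pairwise disjoint values is countable.

(ii) Taking $F=G$ shows that all values are intervals. A disjoint family contains only countably many non-degenerate intervals, so it suffices to show that all but at most two singleton values are universal. Let $T(P)=\{x\}$ and $T(P_\pm)=\{x_\pm\}$ with $x_-<x<x_+$, and let $G\in\M$. If $x\in T(G)$, put $Q=G$. Otherwise $T(G)$ lies on one side of $x$, say above it. Then $x\in T(Q)$ for some $Q=(1-\lambda)P_-+\lambda G$ with $\lambda>0$. In both cases $G\lesssim(P+Q)/2$, and $T((P+Q)/2)=\{x\}$ by Lemma~\ref{lem:line}(i). So $\{x\}$ is universal.

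(iii) The values are intervals. If $x$ lies strictly between $T(F)$ and $T(G)$, then $\bar S(\cdot,F)$ and $\bar S(\cdot,G)$ have subgradients of opposite signs at $x$. Hence $x\in T(F_\lambda)$ for some $\lambda$. Applying this to any two points of a segment in $\M$ gives (ii).
\end{proof}

\subsection{Classification of tame functionals}\label{subsec:class}

\begin{thm}[Infinite scores]\label{thm:tame}
Let $T$ be selectively elicitable and tame, with closed values in a separable metric space $\As$. Suppose that the convex class $\M$
\begin{enumerate}[(a)]
\item contains all point masses, or
\item is dominated by a $\sigma$-finite measure and closed under conditioning on events of positive probability.
\end{enumerate}
Then $T$ is exhaustively $\infty$-elicitable if and only if every non-minimal value is certified by an event.
\end{thm}

The proof needs two auxiliary results. If $T(G)\subsetneq T(F)$, we know that the report $T(F)$ must have infinite expected score under $G$. The first result, which does not use tameness, says that this penalty spreads to neighbouring reports.

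\begin{lem}\label{lem:spread}
Let $R$ elicit $T$ exhaustively, and let $F,G,P\in\M$ satisfy $T(G)\subsetneq T(F)$ and $\bar R(T(F),P)<\infty$. Put $P_t=(1-t)F+tP$. Then $\bar R(T(P_t),G)=\infty$ for all sufficiently small $t\ge0$.
\end{lem}

\begin{proof}
Write $B=T(F)$ and $C=T(G)$. By Lemma~\ref{lem:line}(i), $T(F_\lambda)=C$ for $\lambda\in(0,1]$. Hence $\bar R(C,F)$ is finite, and $\Delta=\bar R(C,F)-\bar R(B,F)>0$.

Let $A$ be any report with $\bar R(A,G)<\infty$. Letting $\lambda\downarrow0$ in $\bar R(A,F_\lambda)\ge\bar R(C,F_\lambda)$ gives $\bar R(A,F)\ge\bar R(C,F)$. If such an $A$ equals $T(P_t)$, then
\[
0\ge\bar R(A,P_t)-\bar R(B,P_t)\ge(1-t)\Delta+t\big(\bar R(T(P),P)-\bar R(B,P)\big).
\]
The last bracket is a finite constant, so this is impossible for small $t$.
\end{proof}

The second result uses the theorem of \citet{Sierpinski} that a compact interval has no partition into at least two and at most countably many non-empty closed sets.

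\begin{prop}\label{prop:key}
Let $T$ be tame, let $R$ elicit $T$ exhaustively, and let $B$ be a non-minimal value. Then, for all $P\in\M$,
\begin{equation}\label{eq:key}
\bar R(B,P)<\infty\quad\Longleftrightarrow\quad B\subseteq T(P).
\end{equation}
In particular, $B\subseteq T(P)$ implies $B\subseteq T(Q)$ for every $Q\in\M$ with $Q\lesssim P$.
\end{prop}

\begin{proof}
Choose $F,G\in\M$ with $T(G)\subsetneq T(F)=B$. If $B\subseteq T(P)$, then $T((F+P)/2)=B$, and \eqref{eq:dom} gives $\bar R(B,P)<\infty$.

Conversely, let $\bar R(B,P)<\infty$ and $P_t=(1-t)F+tP$. Each report $T(P_s)$ with $0\le s<1$ has finite expected score under all $P_t$, $0\le t\le1$. For $s=0$ this follows from the assumption, and for $s>0$ from \eqref{eq:dom}. We draw two conclusions.

First, distinct values $T(P_s)$, $0\le s<1$, are disjoint. Indeed, if two of them intersect, Lemmas~\ref{lem:line}(i) and~\ref{lem:limit}(ii) show that each equals their intersection.

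Second, the level sets of $t\mapsto T(P_t)$ are closed in $[0,1)$. Indeed, if $t_n\to t$ in $[0,1)$ and $T(P_{t_n})=A$, we may pass to the limit in $\bar R(A,P_{t_n})\le\bar R(T(P_t),P_{t_n})$ to get $A=T(P_t)$.

Let $\tau=\sup\{t\in[0,1)\,|\,T(P_t)=B\}$, and suppose that $\tau<1$. Then $T(P_\tau)=B$. Lemma~\ref{lem:spread}, applied with $P_\tau$ in place of $F$, gives $\sigma\in(\tau,1)$ such that
\[
\bar R(T(P_t),G)=\infty\qquad\text{for all }t\in[\tau,\sigma].
\]
None of these values is universal, so by tameness there are only countably many of them. There are at least two, since $T(P_\sigma)\ne B$. Their level sets partition $[\tau,\sigma]$ into closed sets, which contradicts Sierpi\'nski's theorem.

Hence $\tau=1$. For $x\in B$ and $z\in\As$ we therefore have $\bar S(x,P_t)\le\bar S(z,P_t)$ along a sequence $t\uparrow1$. As $S$ is finite, it follows that $B\subseteq T(P)$. The final assertion follows from \eqref{eq:key} and \eqref{eq:dom}.
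\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
\emph{Necessity.} Let $R$ elicit $T$ exhaustively, and let $B$ be a non-minimal value.

In case (a), put $D=\{y\,|\,R(B,y)<\infty\}$. If $B\subseteq T(P)$, then $P(D)=1$ by \eqref{eq:key}. If $y\in D$, then \eqref{eq:key} gives $B\subseteq T(\delta_y)$, so $S(x,y)\le S(z,y)$ for all $x\in B$ and $z\in\As$. Integrating shows that $P(D)=1$ implies $B\subseteq T(P)$.

In case (b), we may assume that the dominating measure $\nu$ is finite. Let $\M_B=\{P\in\M\,|\,B\subseteq T(P)\}$. As in \citet{HS}, choose a sequence $P_n\in\M_B$, with densities $f_n$, for which $D=\bigcup_n\{f_n>0\}$ has maximal $\nu$-measure. The maximum is attained because countably many sequences can be merged into one. By maximality, $P(D)=1$ for all $P\in\M_B$.
Now let $x\in B$, $z\in\As$ and $E=\{y\,|\,S(x,y)>S(z,y)\}$. If $P_n(E)>0$, then $P_n(\cdot\,|\,E)\in\M_B$ by Proposition~\ref{prop:key}. This is impossible, since $z$ has a smaller expected score than $x$ under that distribution. Thus $\nu(D\cap E)=0$. Every $P\in\M$ with $P(D)=1$ therefore satisfies $\bar S(x,P)\le\bar S(z,P)$. As $x$ and $z$ were arbitrary, $P\in\M_B$.

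\emph{Sufficiency.} Fix a countable base $(U_n)_{n\ge1}$ of $\As$ and a point $x_B$ in each value $B$. If $B$ is minimal, put $D_B=\Ob$ and $\beta(B)=0$. Otherwise let $D_B$ certify $B$, and put $\beta(B)=\sum_n2^{-n}\one\{B\cap U_n\ne\emptyset\}$. Since the values are closed, $\beta$ is strictly increasing with respect to inclusion. Define
\begin{equation}\label{eq:score}
R(B,y)=S(x_B,y)-\beta(B)+\infty\cdot\one\{y\notin D_B\},
\end{equation}
and give the score $\infty$ to reports which are not values.

Let $F\in\M$ and $h=\min_x\bar S(x,F)$. The correct report has expected score $h-\beta(T(F))$. Consider another value $B$. If $B\subsetneq T(F)$, its expected score is at least $h-\beta(B)>h-\beta(T(F))$. If $B\not\subseteq T(F)$ and $B$ is non-minimal, then $F(D_B)<1$ and the expected score is infinite. If $B\not\subseteq T(F)$ and $B$ is minimal, then $B\cap T(F)$ is empty, since it would otherwise be a smaller value. In this case $\bar R(B,F)=\bar S(x_B,F)>h$. So $R$ elicits $T$ exhaustively.
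\end{proof}

For location functionals, the answer can be read off from the graph of the loss.

\begin{cor}\label{cor:location}
Let $\rho\colon\R\to\R$ be convex with $\rho(z)\to\infty$ as $|z|\to\infty$. Let $\M$ be a convex class on $\R$ which contains all point masses and on which the score $S(x,y)=\rho(y-x)$ is finite. Put $T(F)=\argmin_{x\in\R}\bar S(x,F)$. Let $\Sigma$ be the set of slopes of $\rho$ on the non-degenerate intervals where it is affine. Then
\begin{enumerate}[(i)]
\item $T$ is exhaustively $\infty$-elicitable if and only if $\Sigma\subseteq[0,\infty)$ or $\Sigma\subseteq(-\infty,0]$;
\item $T$ is exhaustively elicitable if and only if $\Sigma\subseteq(0,\infty)$ or $\Sigma\subseteq(-\infty,0)$.
\end{enumerate}
\end{cor}

\begin{proof}
Each $\bar S(\cdot,F)$ is convex and, by Fatou's lemma, tends to $\infty$ at $\pm\infty$. So the values are non-empty compact intervals, and $T$ is tame by Lemma~\ref{lem:tame}.

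Suppose that $\rho$ is affine near $y_+$ with positive slope and near $y_-$ with negative slope. Let $F$ be the distribution on $\{y_-,y_+\}$ with mean slope $0$. Then $T(F)$ contains a neighbourhood of $0$. A small translate of $F$ has a value which meets $T(F)$ without containing it, so $T(F)$ is not minimal. But $\delta_{y_+}\lesssim F$ and $0\notin T(\delta_{y_+})$. By Proposition~\ref{prop:key}, $T$ is not exhaustively $\infty$-elicitable.

Suppose instead that $\Sigma$ does not contain numbers of both signs. Let $[a,b]\subseteq T(P)$ with $a<b$. The non-negative function $S(a,y)+S(b,y)-2S((a+b)/2,y)$ has $P$-integral $0$, so $S(\cdot,y)$ is affine on $[a,b]$ for $P$-almost all $y$. Its slope has mean $0$ and cannot take both signs, so it is $0$ almost surely. Thus $0\in\Sigma$ and $P(D)=1$ for the closed set
\[
D=\{y\,|\,[y-b,y-a]\subseteq\argmin\rho\}.
\]
Conversely, $P(D)=1$ implies $[a,b]\subseteq T(P)$. Hence all non-degenerate values are certified, and (i) follows from Theorem~\ref{thm:tame}. If moreover $0\notin\Sigma$, all values are singletons, so $T$ is exhaustively elicitable. If $0\in\Sigma$, two nearby point masses form an overlapping pair. This proves (ii).
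\end{proof}

\begin{exmp}
\begin{enumerate}[(i)]
\item For $\rho(z)=\max(|z|-1,0)^2$, the set of minimisers can be elicited exhaustively with an extended score, but not with a finite one.
\item For the Huber loss, it cannot be elicited exhaustively at all. Theorem~\ref{thm:main} does not detect this, because no overlapping pair satisfies $G\lesssim F$. Indeed, if $G\lesssim F$, the differentiable convex function $\bar S(\cdot,G)$ is affine on $T(F)$. So $T(G)$ contains $T(F)$ as soon as it meets it.
\item The $\alpha$-quantile, $0<\alpha<1$, is not exhaustively $\infty$-elicitable on the distributions with bounded Lebesgue densities. It is tame, since the quantile loss minus its value at $x=0$ is a finite convex score. For $F=\alpha\,\mathrm{Unif}[0,1]+(1-\alpha)\,\mathrm{Unif}[2,3]$, its value $[1,2]$ is not minimal. But $\mathrm{Unif}[0,1]\lesssim F$ has the value $\{\alpha\}$, so Proposition~\ref{prop:key} applies.
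\end{enumerate}
\end{exmp}

\subsection{Functionals in higher dimensions}

Theorem~\ref{thm:tame} fails without tameness, already for least squares.

\begin{exmp}
Let $\M$ be the finitely supported distributions of $(z,y)\in\R^2\times\R$, and let $T(F)$ be the set of $\theta\in\R^2$ which minimise the expectation of $(y-\theta^\intercal z)^2$. This is an affine subspace, whose directions are the vectors almost surely orthogonal to $z$. For an affine subspace $B=\theta_B+N_B$, with $N_B$ linear, put
\[
R(B,(z,y))=(y-\theta_B^\intercal z)^2-\dim N_B+\infty\cdot\one\{z\not\perp N_B\}.
\]
The expectation is finite exactly when $N_B\subseteq N_{T(F)}$. It is minimal exactly when $N_B=N_{T(F)}$ and $\theta_B\in T(F)$. So $R$ elicits $T$ exhaustively. However, if $z=(1,0)^\intercal$ and $y=\pm1$ with equal probabilities, the value $\{\theta\,|\,\theta_1=0\}$ is not minimal. It is not certified, since it is not contained in the value at either atom.
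\end{exmp}

One might hope for a more elaborate criterion which covers this example and still refers only to the values, the supports and the topology of $\M$. There is none.

\begin{thm}\label{thm:plane}
Let $\M$ be the class of all distributions on four points. There are functionals $T_0,T_1$ on $\M$ with compact convex values in $\R^2$, and a homeomorphism $\Psi\colon\M\to\M$ with $\supp\Psi(F)=\supp F$ for all $F$, such that:
\begin{enumerate}[(i)]
\item $T_1=T_0\circ\Psi$;
\item both are elicited selectively by finite continuous scores on a common compact action domain;
\item $T_0$ is exhaustively $\infty$-elicitable, and $T_1$ is not.
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix~\ref{app:proofs}.
\end{proof}

The difficulty disappears if the forecaster also reports the support. Then the obstruction in Theorem~\ref{thm:main} is the only one, for every action domain.

\begin{prop}
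Let singletons be measurable, let $\M$ be the class of finitely supported distributions, and let $T$ be selectively $\infty$-elicitable. The point-valued functional $F\mapsto(T(F),\supp F)$ is elicited by an extended score on its range if and only if $T$ has no overlapping pair with $G\lesssim F$.
\end{prop}

\begin{proof}
For such a pair, $(T(F_\lambda),\supp F_\lambda)$ is constant for $\lambda\in(0,1)$ and different at $\lambda=0$. This contradicts \eqref{eq:dom} and Lemma~\ref{lem:limit}(ii), whose proof does not use that the reports are sets.

If there is no such pair, let $S$ elicit $T$ selectively, fix $x_B\in B$ for each value $B$, and put
\[
R((B,D),y)=S(x_B,y)+\#D+\infty\cdot\one\{y\notin D\}.
\]
A report $(B,D)$ in the range is optimal under $F$ exactly when $D=\supp F$ and $x_B\in T(F)$. In that case $B=T(G)$ for some $G$ with $F\lesssim G\lesssim F$. Neither $(F,G)$ nor $(G,F)$ is overlapping, so $B=T(F)$.
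\end{proof}

\section{Connections to the literature}\label{sec:literature}

\subsection{Set-valued functionals and level sets}

The necessity of convex level sets goes back to \citet{Osband}. \citet{LS} and \citet{Gneiting} treat set-valued functionals in the selective sense. The distinction between the two senses, the CxLS* property and the original exclusivity theorem are due to \citet{FFHR}. Limit arguments along mixtures, as in Lemma~\ref{lem:limit}, also appear in \citet{BS}, \citet{FK} and \citet[Proposition 2.5]{BG}. Sunflowers are the $\Delta$-systems of \citet{ER}; we use only the notion. Condition (ii) of Lemma~\ref{lem:tame} is a set-valued counterpart of the continuity assumed by \citet{SPWZ} for real-valued functionals. The selective evaluation of Huber functionals is studied by \citet{Taggart}.

\subsection{Infinite scores}

Proper scoring rules with infinite values are treated by \citet{GR}, \citet{FK} and \citet{Waggoner}. The score \eqref{eq:score} generalises the scores of \citet[Proposition 4.13 and Remark 4.14]{FFHR} for the essential infimum and supremum, which combine an infinite penalty with a monotone reward. Theorem~\ref{thm:tame} shows that, in its setting, this device succeeds whenever any score does. The transfer of finiteness in \eqref{eq:dom} is used, for shortest prediction intervals, in the proof of their Theorem 4.16(i). In the Appendix, we use the construction of scores from supporting hyperplanes \citep{Savage,GR} and its version for ratios of expectations \citep{Gneiting}. The first-order argument in the proof of Theorem~\ref{thm:plane} is in the spirit of \citet{Osband}, but assumes no smoothness of the score.

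\appendix
\section*{Appendix}
\section{Deferred proofs}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Both necessity statements follow from Theorem~\ref{thm:main}. For sufficiency, we construct a convex function whose only flat piece is the segment from $F$ to $G$.

\emph{Step 1: a convex function.} Let $(E_n)_{n\ge1}$ enumerate a countable algebra generating $\mathcal O$. Define $\xi(y)=(2^{-n}\one_{E_n}(y))_n$ and $m(P)=(2^{-n}P(E_n))_n$. The map $m$ is an affine injection of the probability measures into the unit ball of $\ell^2$. Write the points of $\ell^2$ as
\[
m(F)+s\,(m(G)-m(F))+v,\qquad s\in\R,\quad v\perp m(G)-m(F).
\]
Choose $L>1$ such that $|s|<L$ on the closed unit ball. On the slab $|s|<L$, define
\[
\Phi(s,v)=\frac{\|v\|^2}{L^2-s^2}+\psi(s),\qquad \psi(s)=s^-+(s^-)^2+((s-1)^+)^2,
\]
where $s^\pm=\max(\pm s,0)$. The function $\|v\|^2/u$ is jointly convex for $u>0$, and decreasing in $u$, strictly so if $v\ne0$. Hence both summands are convex. So $\Phi$ is continuous, convex and non-negative, and its zero set is the segment $Z$ from $m(F)$ to $m(G)$.

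Suppose that $\Phi$ is affine on a non-degenerate segment. Then so are both summands. The coordinate $s$ is not constant there, since the first summand is strictly convex in $v$. As $\psi$ is affine there, $s$ stays in $[0,1]$. As $L^2-s^2$ is strictly concave, the first summand can be affine only if $v=0$ at every interior point of the segment. Thus the segment lies in $Z$.

\emph{Step 2: the functional.} For $z\in m(\M)\setminus Z$, let $l_z$ be a continuous affine minorant of $\Phi$ which agrees with $\Phi$ at $z$. By Step 1, they agree nowhere else. Introduce two further reports $\circ$ and $\bullet$, with minorants $l_\circ=0$ and $l_\bullet=-s$. These agree with $\Phi$ exactly on $Z$ and exactly at $m(F)$, respectively. The score $S(x,y)=-l_x(\xi(y))$ is bounded in $y$, and $\bar S(x,P)=-l_x(m(P))$. It therefore elicits selectively the functional
\[
T(P)=\begin{cases}\{\circ,\bullet\},&P=F,\\ \{\circ\},&P=F_\lambda\text{ for some }\lambda\in(0,1],\\ \{m(P)\},&\text{otherwise.}\end{cases}
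\]
We have $T(G)\subsetneq T(F)$. Let $\Ae=T(\M)$.

\emph{Step 3: the pair is not mixable.} Choose $\varepsilon\in(0,1)$ with $F_\lambda\notin\M$ for $0<\lambda<\varepsilon$. Repeat the construction with $F_\varepsilon$ in place of $F$, omitting the report $\bullet$; this does not require $F_\varepsilon\in\M$. We obtain a finite score which elicits a point-valued functional on $\M$ with the same level sets as $T$. After relabelling the reports, it elicits $T$ exhaustively.

\emph{Step 4: $G\not\lesssim F$.} Choose events $D_n$ with $G(D_n)>2^nF(D_n)$, and put $\phi=\sum_{n\ge1}\one_{D_n}/G(D_n)$. Then $c(P)=\int\phi\,\mathrm dP\in[0,\infty]$ satisfies $c(F)\le1$ and $c(G)=\infty$. Define
\[
U(c,y)=e^{-c}(\phi(y)-c-1)\quad\text{for }0\le c<\infty,\qquad U(\infty,y)=0 .
\]
The unique minimiser of $\bar U(\cdot,P)$ is $c(P)$. Indeed, if $c(P)<\infty$, the derivative is $e^{-c}(c-c(P))$ and the minimum is $-e^{-c(P)}<0$. If $c(P)=\infty$, all finite reports have infinite expected score.

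Since $c(F_\lambda)=\infty$ for $\lambda>0$, the number $c(P)$ depends only on $B=T(P)$. Call it $c_B$. Let $x_B=\bullet$ for $B=\{\circ,\bullet\}$, and let $x_B$ be the only element of $B$ otherwise. Put
\[
R(B,y)=S(x_B,y)+U(c_B,y).
\]
The correct report minimises the expectation of both summands, and both minima are finite. Every incorrect report is strictly worse in the first summand, except for $\{\circ\}$ under $F$, which is strictly worse in the second. So $R$ elicits $T$ exhaustively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $\Ob=\{1,2,3,*\}$, and let $\mathcal P$ be the distributions on $\{1,2,3\}$.

\emph{Step 1: the functionals.} For $\kappa\in\{0,1\}$, define $\xi=(\xi_1,\xi_2)$ by
\[
\xi(1)=(2,0),\qquad\xi(2)=(3,0),\qquad\xi(3)=(2,2-\kappa/2).
\]
We identify $P\in\mathcal P$ with the mean $(p,q)$ of $\xi$, a point of the triangle with these vertices. On this triangle $0\le q\le2-\kappa/2\le p-\kappa/2$. So the equation
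\begin{equation}\label{eq:gamma}
q=px-\kappa x^2/2,
\end{equation}
whose right side increases strictly on $[0,1]$, has a unique solution $x=\gamma_\kappa(P)\in[0,1]$. The map $\gamma_\kappa$ is continuous. It equals $0$ exactly when $P(3)=0$, and $1$ exactly when $P=\delta_3$.

Let $w(x)=\max\{0,(x-\frac13)(\frac23-x)\}$ and $\As=\{(x,r)\,|\,0\le x\le1,\ 0\le r\le w(x)\}$. Define
\[
S_\kappa((x,r),y)=\begin{cases}\xi_1(y)x^2/2-\kappa x^3/6-\xi_2(y)x,&y\ne*,\\ r,&y=*.\end{cases}
\]
Under $P\in\mathcal P$, the derivative of the expected score in $x$ is $px-\kappa x^2/2-q$. Put $B_x=\{x\}\times[0,w(x)]$ and $C_x=\{(x,0)\}$. Then $S_\kappa$ elicits selectively the functional
\[
T_\kappa\big((1-s)P+s\delta_*\big)=\begin{cases}B_{\gamma_\kappa(P)},&s=0,\\ C_{\gamma_\kappa(P)},&0<s<1,\\ [0,1]\times\{0\},&s=1.\end{cases}
\]
This proves (ii). Let $\Ae$ be the common range of $T_0$ and $T_1$.

\emph{Step 2: the homeomorphism.} Consider a segment from a point $P\in\mathcal P$ with $P(3)=0$ to $\delta_3$. On it, $\gamma_\kappa$ runs from $0$ to $1$. It is injective there, because \eqref{eq:gamma} is affine in $P$ for fixed $x$. Hence there is a unique bijection $\Psi$ of $\mathcal P$ which maps each such segment onto itself and satisfies $\gamma_0\circ\Psi=\gamma_1$. It fixes the endpoints of these segments, so it preserves supports. Its graph is the closed set
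\[
\{(P,P')\,|\,\gamma_1(P)=\gamma_0(P'),\ P(1)P'(2)=P(2)P'(1)\},
\]
so it is a homeomorphism by compactness. Extending it by $\Psi((1-s)P+s\delta_*)=(1-s)\Psi(P)+s\delta_*$ proves (i).

\emph{Step 3: an exhaustive score for $T_0$.} Here $\gamma=\gamma_0(P)=q/p$. For a strictly concave $h\in C^1[0,1]$ and $y\ne*$, put
\[
U_h(x,y)=\xi_1(y)h(x)+h'(x)\big(\xi_2(y)-x\xi_1(y)\big).
\]
Then $\bar U_h(x,P)=p\,\big(h(x)+h'(x)(\gamma-x)\big)\ge p\,h(\gamma)$, with equality only for $x=\gamma$. We use $h_C(x)=-x^2$ and $h_B=h_C-w^2$. The latter is continuously differentiable and strictly concave, since $(w^2)''\ge-4w\ge-1/9$ on $(\frac13,\frac23)$. Define $R$ by the following table.
\[
\begin{array}{l|cc}
\text{report}&y\ne*&y=*\\ \hline
C_x&U_{h_C}(x,y)&0\\
B_x\text{ with }w(x)>0&U_{h_B}(x,y)&\infty\\
{[0,1]\times\{0\}}&\infty&-1
\end{array}
\]
Under $\delta_*$, the last report is the unique minimiser. Under $(1-s)P+s\delta_*$ with $0<s<1$, only the first row has finite expectations, and $C_\gamma$ is the unique minimiser. Now consider $P$ itself. If $w(\gamma)>0$, then $h_B(\gamma)<h_C(\gamma)$, so $B_\gamma$ is the unique minimiser. If $w(\gamma)=0$, then $h_B(\gamma)=h_C(\gamma)$ and every report in the second row has $x\ne\gamma$. So $C_\gamma=B_\gamma$ is the unique minimiser.

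\emph{Step 4: there is no exhaustive score for $T_1$.} Suppose that $R$ is one. Each $x\in(0,1)$ equals $\gamma_1(P)$ for some $P$ in the open triangle. For these $x$, therefore, $R(B_x,\cdot)$ is finite on $\{1,2,3\}$ and $R(C_x,\cdot)$ is finite on $\Ob$. On the open triangle, define
\[
H_B(P)=\min_{0<x<1}\bar R(B_x,P),\qquad H_C(P)=\min_{0<x<1}\bar R(C_x,P).
\]
Both minima are attained at $x=\gamma_1(P)$. For $H_C$, this follows from optimality under $(1-s)P+s\delta_*$ on letting $s\downarrow0$. Both functions are finite and concave, hence locally Lipschitz. Since $B_x=C_x$ exactly when $w(x)=0$, the difference $J=H_C-H_B$ satisfies
\begin{equation}\label{eq:jump}
J(P)>0\ \text{ if }\gamma_1(P)\in(\tfrac13,\tfrac23),\qquad J(P)=0\ \text{ otherwise.}
\end{equation}

We use the coordinates $(p,x)\in(2,2.1)\times(0,\frac34)$, with $q=px-x^2/2$. These points lie in the open triangle $\{p>2,\ q>0,\ p-2+2q/3<1\}$, because $0<q<1.3$. The expected score of $B_x$ is affine in $(p,q)$, so it can be written as
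\[
a_B(x)+p\,b_B(x)+c_B(x)\,(q-px+x^2/2).
\]
In our coordinates, $H_B=a_B(x)+p\,b_B(x)$. Evaluating at two values of $p$ shows that $a_B$ and $b_B$ are locally Lipschitz. For fixed $p$ and $x$, the function
\[
x'\mapsto a_B(x)+p\,b_B(x)+c_B(x)\Big(p(x'-x)-\frac{x'^2-x^2}{2}\Big)-a_B(x')-p\,b_B(x')
\]
is non-negative and vanishes at $x'=x$. At every $x$ where $a_B$ and $b_B$ are differentiable, we get $c_B(x)(p-x)=a_B'(x)+p\,b_B'(x)$ for all $p\in(2,2.1)$. Hence $a_B'(x)+x\,b_B'(x)=0$ almost everywhere. The same argument applies to $H_C$.

It follows that $J=a(x)+p\,b(x)$, where $a$ and $b$ are locally Lipschitz and $a'(x)+x\,b'(x)=0$ almost everywhere. For fixed $p$, this gives
\[
\frac{\mathrm d}{\mathrm dx}\,\frac{a(x)+x\,b(x)}{p-x}=\frac{a(x)+p\,b(x)}{(p-x)^2}\qquad\text{for almost every }x.
\]
By \eqref{eq:jump}, both $a$ and $b$ vanish at $\frac13$ and at $\frac23$. So the left side integrates to $0$ over $[\frac13,\frac23]$. Again by \eqref{eq:jump}, the right side is positive on $(\frac13,\frac23)$. This contradiction proves (iii).
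\end{proof}

\end{document}
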